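\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=22cm,textwidth=16cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{conjecture}{Maximal pattern conjecture}
\newenvironment{subproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\def\B{\{0,1\}}
\def\R{\mathbb{R}}
\def\ONE{\mathbf{1}}
\def\Pat{\mathrm{Pat}}
\def\Mis{\mathrm{Mis}}
\def\sgn{\mathrm{sgn}}
\def\T{^{\mathsf T}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}

\title{Evolutionarily stable strategies, maximal independent sets\\ and the maximal pattern conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The pattern of a matrix game is the family of supports of its evolutionarily stable strategies. Cannings and Vickers conjectured in 1988 that every subfamily of a pattern is again the pattern of a game of the same order. We prove that this is false for every order $n\geq 28$, and that the number of patterns of order $n$ is $2^{\Theta(n^3)}$. We also prove that the conjecture, which holds for supports of size at most two, already fails for supports of size three. One of our constructions raises the lower bound on the growth rate of the maximum number of evolutionarily stable strategies from $1.4933$ to $1.497$.
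\end{abstract}

\section{Introduction}

A {\em game} of order $n$ is a real $n\times n$ matrix $A=(a_{uv})$, where $a_{uv}$ is the payoff of the strategy $u$ against the strategy $v$. A {\em state} is a point of the simplex $\Delta=\{x\in\R^n\,|\,x\geq 0,\ \sum_v x_v=1\}$. A state $x$ is an {\em evolutionarily stable strategy} (ESS) if, for every state $z\neq x$,
\[
z\T Ax<x\T Ax\qquad\text{or}\qquad \big(z\T Ax=x\T Ax\ \text{ and }\ z\T Az<x\T Az\big).
\]
This notion, due to Maynard Smith and Price \cite{MP73}, is the basic solution concept of evolutionary game theory. Every ESS is an attractor of the replicator equation. When $A$ is symmetric, the ESSs are the stable equilibria of the classical selection model with $n$ alleles at one locus, and also the strict local maxima of $x\T Ax$ on $\Delta$ \cite{HS98}.

A game can have many ESSs, and one would like to know which communities of strategies can be alternative outcomes of a single game. Vickers and Cannings \cite{VC88,CV88} formalized this as follows. The {\em pattern} of $A$, denoted $\Pat(A)$, is the family of supports of its ESSs. A family of subsets of $\{1,\dots,n\}$ is {\em attainable} if it is the pattern of a game of order $n$. Its subfamilies are called {\em subpatterns}.

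\paragraph{Patterns and subpatterns}
The classical obstructions to attainability are exclusion rules. For instance, a support cannot contain another one \cite{BC76}, and the pairs $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ cannot all be supports \cite{VC88,CV88}. If a family obeys such a rule, then so do its subfamilies. The following conjecture, which goes back to \cite{VC88,CV88} (see also \cite{B00,BR13}), asserts that attainability itself behaves in this way.

\begin{conjecture}
Every subpattern of an attainable pattern is attainable.
\end{conjecture}

It would reduce the description of all patterns to that of the maximal ones. It holds for patterns made of pairs, since these are attainable exactly when they form a triangle-free graph \cite{CV88}. Broom \cite{B00} proved a weaker version, in which the game realizing the subpattern may have additional strategies. To our knowledge, the conjecture itself has remained open.

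A related problem is to estimate $U_n$, the maximum number of ESSs in a game of order $n$. The limit $\gamma=\lim U_n^{1/n}$ exists, and $30^{1/9}\leq\gamma\leq 2$ \cite{BCV93}. The best lower bound we know of, due to Bomze, Schachinger and Ullrich \cite{BSU18}, is $\gamma\geq 15120^{1/24}\approx 1.4933$.

\paragraph{Labeled graphs}
Our use of labeled graphs resembles the work of Aracena, Richard and Salinas \cite{ARS17} on conjunctive Boolean networks. They fix a graph $G$ and let the signs of its arcs vary. With negative signs only, the fixed points are the maximal independent sets of $G$, and they measure the effect of every other choice of signs against this reference family.

We do the same with games. To each suitable integer labeling of the arcs of $G$ we attach a game, whose supports are the independent fixed points of a Boolean network on $G$ (Lemma~\ref{lem:graph}). A negative labeling gives all the maximal independent sets. This special case is, up to complementation, the clique construction of Cannings and Vickers \cite{CV88}, a relative of the Motzkin--Straus theorem \cite{MS65}. Positive labels delete some maximal independent sets and create no new support, so they are a natural tool for producing subpatterns. We show that they can produce $2^{\Omega(n^3)}$ subpatterns, and that all games together have only $2^{O(n^3)}$ patterns. Since a graph can have $3^{n/3}$ maximal independent sets \cite{MM65}, most subpatterns are then out of reach. The upper bound relies on Warren's theorem \cite{W68}, applied in the way Goodman and Pollack \cite{GP86} and Alon \cite{A86} count configurations and polytopes.

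\paragraph{Results}
Our main result disproves the conjecture.

\begin{theorem}\label{thm:main}
For every $n\geq 28$, there is a symmetric game of order $n$ whose pattern has a subpattern that is not the pattern of any game of order $n$, symmetric or not.
\end{theorem}

In particular, no list of exclusion rules characterizes the attainable patterns. The proof is a counting argument and does not exhibit the subpattern. We also do not know the least order at which the conjecture fails. The count is tight up to the constant in the exponent.

\begin{theorem}\label{thm:count}
The number $p(n)$ of attainable patterns of order $n\geq 28$ satisfies
\[
\left(\frac{1}{54}-o(1)\right)n^3\leq\log_2 p(n)\leq 2n^3.
\]
\end{theorem}

It follows that the weaker version of Broom can require exponentially many additional strategies.

\begin{corollary}\label{cor:extra}
If $n$ is a sufficiently large multiple of $3$, then some attainable pattern of order $n$ has a subpattern that is not the pattern of any game of order at most $\frac12 3^{n/9}$.
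\end{corollary}

The patterns behind Theorem~\ref{thm:main} have large supports. A finer count locates the exact support size at which the conjecture breaks down. The first assertion below is essentially the result of \cite{CV88} mentioned above.

\begin{theorem}\label{thm:triples}
For $n\geq 2$, the conjecture holds for every pattern whose supports have size at most two. If $n$ is a sufficiently large multiple of $3$, then it fails for a pattern whose supports all have size three.
\end{theorem}

Maximal independent sets give Theorem~\ref{thm:main} for $n\geq 33$. To reach $n=28$ we need a game with more ESSs. For conjunctive networks, it is shown in \cite{ARS17} that exceeding the number of maximal independent sets requires induced $4$-cycles. Here we use a game on a rook's graph, which has many such cycles, and we let adjacent vertices belong to the same support. This also improves the lower bound on $\gamma$.

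\begin{theorem}\label{thm:growth}
For every $n$, there is a symmetric game of order $n$ with at least $80640^{\lfloor n/28\rfloor}$ ESSs. Hence $\gamma\geq 80640^{1/28}>1.497$.
\end{theorem}

\paragraph{Formulation with quadratic forms}
For symmetric games, these are statements about nonconvex quadratic optimization. Theorem~\ref{thm:growth} gives a quadratic form with $\Omega(1.497^n)$ strict local maxima on $\Delta$. Theorem~\ref{thm:main} says that one cannot in general remove a prescribed set of strict local maxima while keeping the others on their faces, even if the whole form may be changed.

\paragraph{Organization}
Section~\ref{sec:preliminaries} collects the tools. Theorems~\ref{thm:main} and \ref{thm:growth} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:count} and Corollary~\ref{cor:extra} in Section~\ref{sec:count}, and Theorem~\ref{thm:triples} in Section~\ref{sec:triples}.

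\section{Preliminaries}\label{sec:preliminaries}

We set $V=\{1,\dots,n\}$. The all-one vector is denoted $\ONE$ and the base vectors $e_v$. For $S\subseteq V$, we write $\R^S$ for the space of vectors that vanish outside $S$, and $A[S]$ for the principal submatrix of $A$ on $S$. For a square matrix $A$, we set
\[
b(A)=\begin{pmatrix}A&\ONE\\ \ONE\T&0\end{pmatrix}.
\]
As in \cite{ARS17}, each edge of a graph $G$ is regarded as two opposite arcs $uv$ and $vu$. The neighborhood of $v$ is $N(v)$, and $\Mis(G)$ is the family of maximal independent sets of $G$.

A state $x$ is an {\em equilibrium} if $(Ax)_v\leq x\T Ax$ for all $v$. Every ESS is an equilibrium. The {\em type} of an equilibrium $x$ is the pair $(S,E)$, where $S$ is the support of $x$ and $E$ is the set of $v$ with $(Ax)_v=x\T Ax$. Note that $S\subseteq E$. We set
\[
K(S,E)=\{y\in\R^E\,|\,\ONE\T y=0\text{ and }y_v\geq 0\text{ for all }v\in E-S\},
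\]
and we say that $(S,E)$ is {\em stable} if $y\T Ay<0$ for every non-zero $y\in K(S,E)$. The following facts are classical \cite{BC76,HS98}.

\begin{proposition}\label{pro:ess}
An equilibrium $x$ of type $(S,E)$ is an ESS if and only if $(S,E)$ is stable. In that case, no other equilibrium has its support in $E$, and $b(A[S])$ is non-singular.
\end{proposition}

\begin{proof}
A state $z$ satisfies $z\T Ax=x\T Ax$ if and only if its support is in $E$. For such states $z$, the positive multiples of the vectors $y=z-x$ are exactly the members of $K(S,E)$, and
\[
z\T Az-x\T Az=y\T Az=y\T Ay.
\]
This proves the equivalence. Suppose that $(S,E)$ is stable. If such a state $z$ is an equilibrium, then the left-hand side is non-negative, so $z=x$. Finally, if $(y,\mu)$ is in the kernel of $b(A[S])$, then $y\in K(S,E)$ and $y\T Ay=-\mu\,\ONE\T y=0$. Thus $y=0$, and then $\mu=0$.
\end{proof}

We can increase the order of a game without changing its pattern. Take $C>\max|a_{uv}|$, and add a row and a column with entries $-C$, except for the diagonal entry, which is $-2C$. The new strategy is strictly dominated, so it is not in the set $E$ of any equilibrium. We call this operation {\em padding}. It preserves symmetry.

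We use the following form of Warren's theorem, which allows zero signs \cite{W68,PR93}; see also \cite{A95}.

\begin{proposition}\label{pro:warren}
Let $P_1,\dots,P_k$ be real polynomials of degree at most $d$ in $\ell$ variables, with $k\geq \ell$ and $d\geq 1$. As $a$ ranges over $\R^\ell$, the vector $(\sgn\,P_1(a),\dots,\sgn\,P_k(a))\in\{-,0,+\}^k$ takes at most $(8edk/\ell)^\ell$ values.
\end{proposition}

We also need a basic fact on oriented matroids. Signs of vectors are taken coordinatewise.

\begin{proposition}\label{pro:minors}
For a real square matrix $M$ of given order, the set
\[
\Sigma(M)=\{(\sgn\,u,\sgn\,Mu)\,|\,u\text{ is a real vector}\}
\]
is determined by the signs of the minors of $M$.
\end{proposition}

\begin{proof}
The vectors $(u,Mu)$ form the kernel of the matrix $(M\ \,{-I})$, which has full row rank. Its maximal minors are, up to fixed signs, the minors of $M$ (including the empty minor $1$). By Cramer's rule, their signs determine the sign vectors of the non-zero kernel vectors of minimal support. Every kernel vector is a sum of such vectors, no two of which have opposite signs in a coordinate \cite{R69}. The sign vector of such a sum is determined by those of its terms.
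\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:growth}}\label{sec:main}

Let $G$ be a graph on $V$. A {\em labeling} of $G$ gives to each arc $uv$ an even integer $w(uv)$, in such a way that $w(uv)+w(vu)<0$. The game $A^w$ is defined by $a_{vv}=-1$, by $a_{vu}=w(uv)$ if $uv$ is an arc, and by $a_{vu}=0$ otherwise. We rely on three lemmas, to which Sections~\ref{sec:graph}, \ref{sec:upper} and \ref{sec:rook} are devoted.

\begin{lemma}\label{lem:graph}
$\Pat(A^w)$ is the family of independent sets $S$ of $G$ such that
\begin{equation}\label{eq:fixed}
\sum_{u\in N(v)\cap S}w(uv)<0\qquad\text{for all }v\in V-S.
\end{equation}
In particular, $\Pat(A^w)\subseteq\Mis(G)$, with equality if all the labels are negative.
\end{lemma}

These sets are the independent fixed sets of the Boolean network in which $f_v(x)=1$ if and only if $\sum_{u\in N(v)} w(uv)x_u\geq 0$. When all the labels are negative, this is the all-negative conjunctive network of \cite{ARS17}.

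\begin{lemma}\label{lem:upper}
For $n\geq 28$, there are at most $2^{2n^3}$ attainable patterns of order $n$.
\end{lemma}

\begin{lemma}\label{lem:rook}
There are a symmetric game $A$ of order $28$ and $80640$ distinct sets $S$ such that $A[S]$ is negative definite and $A$ has an equilibrium of type $(S,S)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:graph}, \ref{lem:upper} and \ref{lem:rook}]
By Lemma~\ref{lem:upper}, it suffices to find a symmetric game of order $n$ with more than $2n^3$ supports, since its pattern then has more than $2^{2n^3}$ subpatterns.

If $28\leq n\leq 32$, we pad the game of Lemma~\ref{lem:rook}. By Proposition~\ref{pro:ess} it has at least $80640$ supports, and $2\cdot 32^3=65536$.

If $n\geq 33$, we take $\lfloor n/3\rfloor$ disjoint triangles, label every arc with $-2$, and pad the resulting symmetric game. By Lemma~\ref{lem:graph} it has $3^{\lfloor n/3\rfloor}$ supports. For $33\leq n\leq 35$ this number is $177147>85750=2\cdot 35^3$. Increasing $n$ by $3$ multiplies it by $3$, and multiplies $2n^3$ by at most $(36/33)^3<3$.
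\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}, assuming Lemma~\ref{lem:rook}]
Let $k=\lfloor n/28\rfloor$, which we may assume positive. Consider the block diagonal matrix with $k$ copies of the game $A$ of Lemma~\ref{lem:rook}. In the $i$th block, choose one of the $80640$ sets, say $S_i$, with its equilibrium $x^i$. Since $A[S_i]$ is negative definite, the payoff of $x^i$ against itself is negative. We can thus multiply the vectors $x^i$ by positive scalars so that their concatenation is an equilibrium of type $(S,S)$, where $S=S_1\cup\dots\cup S_k$. The principal submatrix on $S$ is negative definite, so this equilibrium is an ESS. It remains to pad the game to order $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:graph} (games on labeled graphs)}\label{sec:graph}

Let $A=A^w$. If a set $S$ contains two adjacent vertices $u$ and $v$, then $y=e_u-e_v$ is in $K(S,E)$ for every $E\supseteq S$, and
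\[
y\T Ay=-2-w(uv)-w(vu)\geq 0.
\]
So the support of an ESS is independent.

Now let $S$ be a non-empty independent set. Since $A[S]=-I$, the only possible equilibrium with support $S$ is the uniform state $x$ on $S$. We have $|S|(Ax)_v=-1$ for $v\in S$. For $v\notin S$, the number $|S|(Ax)_v$ is the sum in \eqref{eq:fixed}, which is even. Thus $x$ is an equilibrium if and only if \eqref{eq:fixed} holds. Its type is then $(S,S)$, which is stable. The empty set does not satisfy \eqref{eq:fixed}, so the first assertion follows.

Finally, \eqref{eq:fixed} forces every vertex outside $S$ to have a neighbor in $S$, and the converse holds if all the labels are negative. \qed

\subsection{Proof of Lemma~\ref{lem:upper} (reduction to signs of minors)}\label{sec:upper}

We show that the pattern of a game is determined by the signs of exponentially many polynomials in its entries. No genericity may be assumed, since a subpattern could be attainable only by games in which some types $(S,E)$ have $E\neq S$. Stability is then a condition on a cone rather than on a subspace, and the next lemma handles this.

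\begin{lemma}\label{lem:stable}
Let $\emptyset\neq S\subseteq E\subseteq V$ and $B=A+A\T$. Whether $(S,E)$ is stable is determined by the signs of the minors of $b(B[E])$.
\end{lemma}

\begin{proof}
We prove that $(S,E)$ is not stable if and only if there are a non-zero $y\in K(S,E)$ and $\mu\in\R$ such that
\begin{equation}\label{eq:signs}
y_v\,(By+\mu\ONE)_v\geq 0\qquad\text{for all }v\in E.
\end{equation}
If \eqref{eq:signs} holds, then summing over $v$ gives $2y\T Ay=y\T By\geq 0$, so $(S,E)$ is not stable.

Conversely, suppose that $(S,E)$ is not stable. Let $y$ maximize $y\T By$ among the unit vectors of $K(S,E)$. The maximum $\lambda$ is non-negative. Let $T$ be the support of $y$. Every unit vector $z\in\R^T$ with $\ONE\T z=0$ that is close enough to $y$ is in $K(S,E)$. The restrictions of $y$ and $\ONE$ to $T$ are non-zero and orthogonal, so Lagrange multipliers exist: for some $\lambda'$ and $\mu$, we have $(By+\mu\ONE)_v=\lambda' y_v$ for all $v\in T$. Multiplying by $y_v$ and summing gives $\lambda'=\lambda$. Hence the left-hand side of \eqref{eq:signs} is $\lambda y_v^2\geq 0$ for all $v\in E$.

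Now put $u=(y,\mu)$, with $y$ restricted to $E$. The coordinates of $b(B[E])u$ are the numbers $(By+\mu\ONE)_v$ for $v\in E$, and $\ONE\T y$. So the conditions $y\neq 0$, $y\in K(S,E)$ and \eqref{eq:signs} only involve the signs of $u$ and of $b(B[E])u$. We conclude with Proposition~\ref{pro:minors}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\emptyset\neq S\subseteq E\subseteq V$. By rescaling, $(S,E)$ is the type of an equilibrium if and only if there is a vector $(x,\mu)$ such that $x$ is positive on $S$ and zero elsewhere, while $Ax+\mu\ONE$ is zero on $E$ and negative elsewhere. This only depends on $\Sigma(b(A))$. By Propositions~\ref{pro:ess} and \ref{pro:minors} and Lemma~\ref{lem:stable}, $\Pat(A)$ is therefore determined by the signs of the minors of $b(A)$ and $b(A+A\T)$.

These minors are polynomials of degree at most $n$ in the $n^2$ entries of $A$. Their number is
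\[
k=2\sum_{i=0}^{n+1}\binom{n+1}{i}^2=2\binom{2n+2}{n+1}\leq\frac{8\cdot 4^n}{\sqrt{\pi(n+1)}}.
\]
For $n\geq 28$ we have $n\sqrt{\pi(n+1)}>252>64e$, so $8ek/n\leq 4^n$. By Proposition~\ref{pro:warren}, the number of attainable patterns is at most $(8ek/n)^{n^2}\leq 4^{n^3}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rook} (a game on the rook's graph)}\label{sec:rook}

The strategies are the cells $ij$ of an array with $7$ rows and $4$ columns. For an array $x$, let $r_i(x)$ and $c_j(x)$ be its row and column sums. Let $\Gamma$ be the symmetric matrix such that
\[
(\Gamma x)_{ij}=r_i(x)+c_j(x),\qquad\text{so that}\qquad x\T\Gamma x=\sum_i r_i(x)^2+\sum_j c_j(x)^2.
\]
Our game is $A=I-t\,\Gamma$, with $t$ large. Its ESSs will be close to the vertices of a transportation polytope, of the kind enumerated by Klee and Witzgall \cite{KW68}. We describe these vertices directly. For convenience, states are scaled to have sum $7$.

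Choose a tree $\tau$ whose vertices are the four columns, and a bijection from the seven rows to the four vertices and three edges of $\tau$. Define an array $x^*$ as follows.
\begin{itemize}
\item If row $i$ is mapped to the vertex $j$, then $x^*_{ij}=1$.
\item If row $i$ is mapped to an edge $jk$ where $j$ is a leaf, then $x^*_{ij}=3/4$ and $x^*_{ik}=1/4$.
\item If row $i$ is mapped to an edge $jk$ containing no leaf, then $x^*_{ij}=x^*_{ik}=1/2$.
\end{itemize}
All the other entries are zero. Every row sum is $1$. Since $\tau$ is a star or a path, one checks at once that every column sum is $7/4$. Thus $\Gamma x^*=\frac{11}{4}\ONE$.

Let $S$ be the support of $x^*$. Seen as a bipartite graph between rows and columns, $S$ is a spanning tree of $K_{7,4}$, from which $\tau$ and the bijection can be recovered. We thus obtain $4^2\cdot 7!=80640$ distinct sets $S$. It suffices to prove that each of them has the required properties for all sufficiently large $t$.

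\begin{claim}\label{claim:inside}
For large $t$, the matrix $A[S]$ is negative definite, and there is a state $x^t$ with support $S$ such that $Ax^t$ is constant on $S$. Moreover, $x^t\to x^*$ as $t\to\infty$.
\end{claim}

\begin{subproof}
An array in $\R^S$ whose row and column sums vanish is zero, as we see by removing the leaves of the tree $S$ one by one. So $\Gamma[S]$ is positive definite, and $A[S]=-t(\Gamma[S]-I/t)$ is negative definite for large $t$. Let $x^t\in\R^S$ be the multiple of $(\Gamma[S]-I/t)^{-1}\ONE$ with sum $7$. Then $Ax^t$ is constant on $S$. Furthermore, $x^t$ tends to the multiple of $\Gamma[S]^{-1}\ONE$ with sum $7$, which is $x^*$. In particular, $x^t$ is positive on $S$ for large $t$.
\end{subproof}

Let $\lambda_t$ be the value of $Ax^t$ on $S$.

\begin{claim}\label{claim:outside}
For large $t$, we have $(Ax^t)_{ij}<\lambda_t$ for every cell $ij\notin S$.
\end{claim}

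\begin{subproof}
Call an array {\em additive} if its entries have the form $\alpha_i+\beta_j$. Since $S$ is connected and spanning, an additive array is a linear function of its restriction to $S$. Consider the additive array
\[
z^t_{ij}=\lambda_t+t\,\big(r_i(x^t)+c_j(x^t)\big),\qquad\text{which satisfies}\qquad (Ax^t)_{ij}-\lambda_t=x^t_{ij}-z^t_{ij}.
\]
It agrees with $x^t$ on $S$. So by Claim~\ref{claim:inside} it tends to the additive array $z^*$ that agrees with $x^*$ on $S$.

We can write $z^*$ explicitly. Set $\beta_j=1/2$ if $j$ is a leaf of $\tau$, and $\beta_j=0$ otherwise. In the three cases of the definition of $x^*$, set $\alpha_i=1-\beta_j$, $\alpha_i=1/4$ and $\alpha_i=1/2$, respectively. Then $\alpha_i+\beta_j=x^*_{ij}$ on $S$, so $z^*_{ij}=\alpha_i+\beta_j\geq 1/4$ for every cell. Thus, for large $t$ and $ij\notin S$, we have $(Ax^t)_{ij}-\lambda_t=-z^t_{ij}<0$.
\end{subproof}

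By the two claims, $x^t/7$ is an equilibrium of type $(S,S)$, and the lemma is proved. \qed

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

The upper bound is Lemma~\ref{lem:upper}. For the lower bound, we vary the labels on a single graph. A {\em threshold set} of $\B^d$ is a set of the form $\{\eta\,|\,h(\eta)<0\}$, where $h$ is an affine function, which can be taken with integer coefficients. There are at least $2^{d(d-1)/2}$ threshold sets in $\B^d$ \cite{M65,YI65}.

\begin{lemma}\label{lem:lower}
Let $m\geq 2$ and $d=m-\lceil\log_2 m\rceil$. There is a graph $G$ with $3m$ vertices whose labelings give at least $2^{md(d-1)/2}$ distinct patterns.
\end{lemma}

\begin{proof}
The graph $G$ consists of $m$ disjoint edges $p^0_ip^1_i$, together with $m$ vertices $q_1,\dots,q_m$ adjacent to all the other vertices. For $\xi\in\B^m$, let $S_\xi=\{p_i^{\xi_i}\,|\,1\leq i\leq m\}$.

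Let $g_1,\dots,g_m$ be affine functions on $\B^m$ with integer coefficients. For each $j$, we can give even labels to the arcs $p^0_iq_j$ and $p^1_iq_j$ so that
\[
\sum_{u\in S_\xi}w(uq_j)=2g_j(\xi)\qquad\text{for all }\xi\in\B^m,
\]
the constant term being carried by the two arcs with $i=1$. For each such arc $uq_j$ we set $w(q_ju)=-2-|w(uq_j)|$, and we label the remaining arcs with $-2$. By Lemma~\ref{lem:graph},
\begin{equation}\label{eq:cut}
S_\xi\in\Pat(A^w)\iff g_j(\xi)<0\text{ for all }1\leq j\leq m.
\end{equation}

Write $\xi=(\alpha,\eta)$ with $\alpha\in\B^{m-d}$ and $\eta\in\B^d$, and fix distinct words $\alpha_1,\dots,\alpha_m\in\B^{m-d}$. Given affine functions $h_1,\dots,h_m$ on $\B^d$ with integer coefficients, take an integer $C$ larger than all their absolute values, and set
\[
g_j(\alpha,\eta)=h_j(\eta)-C\cdot\mathrm{dist}(\alpha,\alpha_j).
\]
Here $\mathrm{dist}$ is the Hamming distance, which is affine in $\alpha$. By \eqref{eq:cut}, the set $S_{(\alpha_j,\eta)}$ is in the pattern if and only if $h_j(\eta)<0$. So distinct $m$-tuples of threshold sets give distinct patterns.
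\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We apply Lemma~\ref{lem:lower} with $m=\lfloor n/3\rfloor$ and pad the games. This gives $\log_2p(n)\geq(1-o(1))m^3/2=(1/54-o(1))n^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extra}]
Let $G$ consist of $n/3$ disjoint triangles. By Lemma~\ref{lem:graph}, $\Mis(G)$ is attainable, and it has $2^{3^{n/3}}$ subpatterns. Let $N=\lfloor\frac12 3^{n/9}\rfloor$, which is at least $28$ for large $n$. By padding and Lemma~\ref{lem:upper}, the games of order at most $N$ have at most $2^{2N^3}$ patterns in total, and $2N^3\leq 3^{n/3}/4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:triples}}\label{sec:triples}

We start with supports of size at most two. For completeness, we include the argument, which follows \cite{VC88,CV88}.

\begin{lemma}\label{lem:pairs}
If $n\geq 2$ and the supports of an attainable pattern have size at most two, then all its subpatterns are attainable.
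\end{lemma}

\begin{proof}
Let $A$ attain the pattern. Adding a constant to a column does not change the ESSs, so we may assume that the diagonal of $A$ is zero. If $\{i,j\}$ is a support, then $a_{ij}x_j=a_{ji}x_i$ at the corresponding ESS $x$, and stability gives $a_{ij}+a_{ji}>0$. So $a_{ij}$ and $a_{ji}$ are positive, and $(x_i,x_j)$ is proportional to $(a_{ij},a_{ji})$. For every other strategy $k$, the equilibrium condition reads
\[
a_{ki}a_{ij}+a_{kj}a_{ji}\leq a_{ij}a_{ji}.
\]
If $\{i,k\}$ and $\{j,k\}$ were also supports, then $a_{kj}>0$ would give $a_{ki}<a_{ji}$. Exchanging $j$ and $k$ would give $a_{ji}<a_{ki}$. Thus the pairs of the pattern form no triangle.

By Proposition~\ref{pro:ess}, no support contains another one. Hence a non-empty subpattern is the family of maximal cliques of a triangle-free graph on the union of its members. It is attained by applying Lemma~\ref{lem:graph} to the complement of this graph, and padding. The empty pattern is attained by the zero matrix.
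\end{proof}

For supports of size three, Lemma~\ref{lem:upper} is of no use, since there are fewer than $2n^3$ triples. Instead, we delete only a sparse family of supports. The remaining supports then force the sets $E$ to be small, so that far fewer minors are needed.

\begin{lemma}\label{lem:triples}
Let $G$ consist of three disjoint cliques of size $m$, and let $n=3m$. If $m$ is large enough, then some subpattern of $\Mis(G)$ is not attainable.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
The family $\M=\Mis(G)$ consists of the $m^3$ triples with one vertex in each clique. A {\em line} is a set of $m$ members of $\M$ that share two given vertices. We say that $D\subseteq\M$ is {\em sparse} if every line contains at most $\sqrt m$ members of $D$.

\begin{claim}\label{claim:many}
There are $2^{\Omega(m^{5/2}\log m)}$ sparse sets.
\end{claim}

\begin{subproof}
Put each member of $\M$ in $D$ independently with probability $\rho=1/(2\sqrt m)$. By Chernoff's bound, each of the $3m^2$ lines contains more than $\sqrt m$ members of $D$ with probability at most $e^{-\sqrt m/6}$. Also, $|D|\geq m^{5/2}/4$ with probability $1-o(1)$. So, with probability at least $1/2$, the set $D$ is sparse and has at least $m^{5/2}/4$ members. Each such set occurs with probability at most $\rho^{m^{5/2}/4}$. Hence there are at least $\frac12(2\sqrt m)^{m^{5/2}/4}$ of them.
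\end{subproof}

For a game $A$ of order $n$, let $\E(A)$ be the set of types $(S,E)$ of equilibria such that $S\in\M$, the matrix $b(A[S])$ is non-singular, and $|E|\leq 3\sqrt m+3$.

\begin{claim}\label{claim:small}
If $D$ is sparse and $\Pat(A)=\M-D$, then $\Pat(A)$ is the family of sets $S$ such that $\E(A)$ contains a stable pair $(S,E)$.
\end{claim}

\begin{subproof}
By Proposition~\ref{pro:ess}, we only have to prove that $|E|\leq 3\sqrt m+3$ for every ESS of type $(S,E)$. Let $v\in E-S$, and let $S_v\in\M$ be obtained from $S$ by replacing with $v$ the vertex of $S$ in the clique of $v$. Since $S_v\subseteq E$ and $S_v\neq S$, Proposition~\ref{pro:ess} shows that $S_v\notin\Pat(A)$, that is, $S_v\in D$. The triples $S_v$ are distinct and lie on the three lines through $S$. So there are at most $3\sqrt m$ of them.
\end{subproof}

\begin{claim}\label{claim:first}
As $A$ ranges over the games of order $n$, the set $\E(A)$ takes $2^{O(m^2\log m)}$ values, each of size at most $m^3$.
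\end{claim}

\begin{subproof}
Let $S\in\M$ be such that $b(A[S])$ is non-singular. There is a unique pair $(x,\mu)$ with $x\in\R^S$ such that $\ONE\T x=1$ and $Ax+\mu\ONE$ vanishes on $S$. So there is at most one equilibrium with support $S$. Its existence and its type can be read from the signs of $x$ and $Ax+\mu\ONE$. By Cramer's rule, each $x_v$ with $v\in S$, and each $(Ax+\mu\ONE)_v$ with $v\notin S$, is up to a fixed sign a ratio of two minors of $b(A)$ of order at most $4$. Thus $\E(A)$ is determined by the signs of $O(n^8)$ polynomials of degree at most $4$ in $n^2$ variables, and Proposition~\ref{pro:warren} applies.
\end{subproof}

Now fix a value $\E$ of $\E(A)$. By Lemma~\ref{lem:stable}, the set of stable pairs in $\E$ is determined by the signs of the minors of at most $m^3$ matrices, each of order at most $3\sqrt m+4$. These are at most $m^34^{3\sqrt m+4}$ polynomials of degree at most $n$ in $n^2$ variables. By Proposition~\ref{pro:warren}, their signs can be chosen in $2^{O(m^{5/2})}$ ways. With Claims~\ref{claim:small} and \ref{claim:first}, we deduce that $\M-D$ is attainable for only $2^{O(m^{5/2})}$ sparse sets $D$. By Claim~\ref{claim:many}, for large $m$ there is a sparse set $D$ such that $\M-D$ is not attainable.
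\end{proof}

Since $\Mis(G)$ is attainable by Lemma~\ref{lem:graph}, Theorem~\ref{thm:triples} follows from Lemmas~\ref{lem:pairs} and \ref{lem:triples}.

\end{document}
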